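\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\e}{\varepsilon}

\title[Best constants for fractional maximal operators]{Best constants in weighted norm inequalities for fractional maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the best constant in the weighted $L^p\to L^q$ estimate of Lacey, Moen, P\'erez and Torres for fractional maximal operators associated with nested families of sets. For the operator taken over all cubes of $\R^d$, the same constant is shown to be asymptotically optimal as the characteristic of the weight grows. In particular, the leading constant does not depend on the dimension, a property which fails for the Hardy--Littlewood operator. For nested families we also compute the exact dependence on the characteristic above an explicit threshold, and show that the resulting formula is false for characteristics close to $1$.
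\end{abstract}

\maketitle

\section{Introduction}

This paper is motivated by the problem of finding the optimal constants in weighted estimates for fractional maximal operators. We begin with the notation. For $0<\alpha<d$ and a locally integrable function $\varphi$ on $\R^d$, let
$$ \M^\alpha\varphi(x)=\sup_{Q\ni x}|Q|^{\frac{\alpha}{d}-1}\int_Q|\varphi|,$$
where $Q$ runs over the cubes with sides parallel to the axes. Restricting $Q$ to dyadic cubes gives the operator $\M^\alpha_d$. A weight is a positive function $w$. We write $w(E)=\int_Ew$ and $\langle w\rangle_Q=w(Q)/|Q|$, and for $r>1$ we put
$$ [w]_{A_r}=\sup_Q\,\langle w\rangle_Q\langle w^{-1/(r-1)}\rangle_Q^{r-1}.$$
Throughout, $1<p<q<\infty$ satisfy $1/p-1/q=\alpha/d$, a prime denotes the conjugate exponent, and
$$ \theta=\frac1p-\frac1q,\qquad m=\frac qp,\qquad \beta=\frac{q}{p'}+1 .$$
We will often use the identities $\beta=q(1-\theta)=q-m+1$ and $\beta-1=m(p-1)$. The symbol $\|\cdot\|_w$ stands for the norm of an operator from $L^p(w^{p/q})$ to $L^q(w)$.

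Muckenhoupt and Wheeden \cite{MW} proved that $\|\M^\alpha\|_w$ is finite if and only if $[w]_{A_\beta}$ is. Extending Buckley's theorem \cite{Bu} on the case $\alpha=0$, Lacey, Moen, P\'erez and Torres \cite{LMPT} showed that
\begin{equation}\label{LMPT}
\|\M^\alpha\|_w\le C_{p,q,d}\,[w]_{A_\beta}^{\beta'/q},
\end{equation}
and that the exponent $\beta'/q=(1-\alpha/d)p'/q$ is optimal. Their proof adapts an argument of Lerner \cite{Le}. Combined with an estimate of Moen \cite{Mo}, it gives the constant $\beta^{\beta'/q}(\beta')^{\beta/q}$ for the dyadic operator. Refinements involving $A_\infty$ characteristics, with unspecified constants, can be found in \cite{HP,CM}. Ba\~nuelos and Os\c{e}kowski \cite{BO1} deduced \eqref{LMPT} from an explicit estimate which, in our notation, reads
\begin{equation}\label{BO}
\|\M^\alpha_d\|_w^q\le [w]_{A_r}^{1+y}\,\Psi(y),\qquad y=\frac{\beta-r}{mr},\quad \Psi(y)=\Big(1+\frac1y\Big)^{1+y},
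\end{equation}
for every $1<r<\beta$. Their bound for $\M^\alpha$ carries an additional factor exponential in $d$.

Best constants are known in two related problems. For $r>1$ and $c\ge1$, let $\ell_r(c)$ be the unique root $\ell\ge1$ of the equation
\begin{equation}\label{ell}
\ell^r=c\,(r\ell-r+1).
\end{equation}
It increases with $c$, and $\ell_r(c)^{r-1}\sim rc$ as $c\to\infty$. Os\c{e}kowski \cite{Os} proved that for $\alpha=0$ the best bound for the dyadic operator on $L^p(w)$, $[w]_{A_p}\le c$, is $p'\ell_p(c)$; see \cite{GJOW} for a multilinear extension. For $\alpha>0$, Ba\~nuelos and Os\c{e}kowski \cite{BO2} found the best constant in the two-weight inequality on trees under Sawyer's testing condition. It comes from the inequality of Bliss \cite{Bl}: if $f\ge0$ and $F(u)=\int_0^uf$, then
\begin{equation}\label{Bliss}
\int_0^\infty F(u)^qu^{-\beta}\,du\le K^q\|f\|_p^q,\qquad
K^q=\frac1{\beta-1}\left[\frac{\Gamma(\frac1\theta)}{\Gamma(\frac1{p\theta})\Gamma(\frac1{q'\theta})}\right]^{m-1},
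\end{equation}
with equality for $f(u)=(1+u^{m-1})^{-m/(m-1)}$.

Our purpose is to determine the constant in \eqref{LMPT}. The first result concerns the operator over all cubes.

\begin{theorem}\label{cubes}
Let $0<\alpha<d$ and $\kappa=\min\{1,2(m-1)\}/(3(\beta-1))$. There is $C=C(p,q,d)$ such that for every $A_\beta$ weight $w$,
\begin{equation}\label{main}
\|\M^\alpha\|_w\le K\big(\beta[w]_{A_\beta}\big)^{\beta'/q}\Big(1+C[w]_{A_\beta}^{-\kappa}\Big).
\end{equation}
The leading constant is the best possible in every dimension:
\begin{equation}\label{limit}
\lim_{c\to\infty}c^{-\beta'/q}\sup_{[w]_{A_\beta}\le c}\|\M^\alpha\|_w=K\beta^{\beta'/q}.
\end{equation}
\end{theorem}

The right-hand side of \eqref{limit} depends on $p$ and $q$ only. This is a fractional phenomenon: for $\alpha=0$ the corresponding quantity grows at least like $\sqrt d$ (see Section 5).

For operators of dyadic type there is no error term. Let $X$ be a $\sigma$-finite measure space, with the measure denoted by $|\cdot|$. A countable family $\T$ of sets of finite positive measure is \emph{nested} if any two of its members are disjoint or one contains the other. Dyadic lattices and the trees of \cite{BO2,GJOW} are examples. Put
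$$ \M_\T\varphi=\sup_{Q\in\T}\chi_Q\,|Q|^{\theta-1}\int_Q|\varphi| .$$
Whenever this operator is considered, the characteristics are computed over $Q\in\T$. Let $\N(c)$ be the supremum of $\|\M_\T\|_w$ over all $X$, $\T$ and $w$ with $[w]_{A_\beta}\le c$. Finally, let $\ell_0\in(1,p')$ be the unique root greater than $1$ of $1-\ell^{1-\beta}=(p-1)(\ell-1)$.

\begin{theorem}\label{nested}
Let $c\ge1$ and $\ell=\ell_\beta(c)$.

{\rm(i)} For every nested family and every $A_\beta$ weight,
\begin{equation}\label{best}
\|\M_\T\|_w\le K\beta^{\beta'/q}\,[w]_{A_\beta}^{\beta'/q},
\end{equation}
and $K\beta^{\beta'/q}$ cannot be replaced by a smaller number.

{\rm(ii)} If $\ell\ge\ell_0$, then $\N(c)=K\ell^{\beta/q}$.

{\rm(iii)} If $\ell<q/\beta$, then $\N(c)>K\ell^{\beta/q}$.
\end{theorem}

The formula in (ii) is the natural extension of Os\c{e}kowski's theorem, and (iii) shows that it does not hold for all $c$. For example, if $p=2$ and $q=4$, then $K^q=3/2$ replaces the earlier factor $(\beta')^\beta=27/8$, the formula holds for $c\ge1.485$, and it fails for $c<32/27$. We do not determine the exact value of $\N(c)$ when $\ell<\ell_0$.

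Unlike for $\alpha=0$, the optimal constant depends on the family. For the dyadic lattice we find it asymptotically.

\begin{theorem}\label{dyadic}
Let $\beta_d=(1-2^{-d\beta})/(1-2^{-d})$. With the characteristic computed over the dyadic cubes of $\R^d$,
$$ \lim_{c\to\infty}c^{-\beta'/q}\sup_{[w]_{A_\beta}\le c}\|\M^\alpha_d\|_w=K\beta_d^{\beta'/q}.$$
\end{theorem}

The same method improves \eqref{BO} for each $r$ and each weight.

\begin{theorem}\label{Ar}
Let $\T$ be nested, $1<r<\beta$ and $c=[w]_{A_r}<\infty$. Then
\begin{equation}\label{Arbound}
\|\M_\T\|_w^q\le \ell_r(c)^{r-1}\,\Psi(\beta-r)\le rc\,\Psi(\beta-r).
\end{equation}
The middle expression is strictly smaller than the right-hand side of \eqref{BO}.
\end{theorem}

Linear growth in $c$, with an unspecified constant, also follows from the two-weight theorem of P\'erez \cite{P}. We do not claim that the constant in \eqref{Arbound} is optimal.

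Let us comment on the proofs. For nested families we combine the $A_\beta$ condition with H\"older's inequality by means of a Lagrange multiplier, which takes the place of the Bellman functions of \cite{Os,GJOW}. The resulting sums are controlled by two superadditive set functions built from \eqref{Bliss}. In Theorem \ref{cubes} we cannot pass to dyadic grids, as this would lose a constant factor. Instead, we use $q>p$ to show that only those cubes matter near which the dual weight looks like a point mass over many scales. These cubes can be organized into a nested family with asymptotically no loss.

Section 2 contains the embedding lemma on which the main upper bounds rest. Theorems \ref{nested}--\ref{Ar} are proved in Section 3, and Theorem \ref{cubes} in Section 4. We close with two remarks on the role of the dimension.

\section{An embedding lemma}

In this section $(X,\sigma)$ is a $\sigma$-finite measure space, $g\ge0$ satisfies $\|g\|_{L^p(\sigma)}=1$, and $d\nu=g\,d\sigma$. Let $\cS$ be a finite nested family in $(X,\sigma)$. The \emph{children} $Q_1,Q_2,\ldots$ of $Q\in\cS$ are the maximal members of $\cS$ strictly contained in $Q$. We write
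$$ b_j=\frac{\sigma(Q_j)}{\sigma(Q)},\qquad s_Q=1-\sum_jb_j,\qquad h(Q)=\nu(Q)^q\sigma(Q)^{1-\beta}.$$

\begin{lemma}\label{embed}
We have
\begin{equation}\label{emb1}
\sum_{Q\in\cS}h(Q)\Big(1-\sum_jb_j^m\Big)\le mK^q
\end{equation}
and, for every $\lambda\ge0$,
\begin{equation}\label{emb2}
\sum_{Q\in\cS}h(Q)\min\{1,\lambda s_Q\}\le(\lambda+\beta-1)K^q.
\end{equation}
\end{lemma}

Inequality \eqref{emb1} is a case of the sharp Carleson embedding of \cite{BO2}, where superadditivity under rearrangement is also the key point. We include a short proof. Inequality \eqref{emb2} is what allows us to cover all characteristics in \eqref{best}.

\begin{proof}
\emph{Step 1.} For measurable $E$, let $(g\chi_E)^*$ be the decreasing rearrangement with respect to $\sigma$, and put
$$ F_E(u)=\int_0^u(g\chi_E)^*=\sup\Big\{\int_Eg\psi\,d\sigma:\ 0\le\psi\le1,\ \int\psi\,d\sigma\le u\Big\}.$$
This function is concave in $u$, increases with $E$, and equals $\nu(E)$ for $u\ge\sigma(E)$. For $t>0$, the set $\{u>0:F_E(u)>tu\}$ is an interval $(0,D_E(t))$, possibly empty. If $E$ and $E'$ are disjoint, then $F_{E\cup E'}(u+u')\ge F_E(u)+F_{E'}(u')$, and hence $D_{E\cup E'}\ge D_E+D_{E'}$. Since $F^qu^{-\beta}=(F/u)^qu^{m-1}$, Fubini's theorem gives
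\begin{align*}
\B(E)&:=\int_0^{\sigma(E)}F_E^q\,u^{-\beta}du=p\int_0^\infty t^{q-1}\min\{D_E(t),\sigma(E)\}^m\,dt,\\
\B_\infty(E)&:=\int_0^{\infty}F_E^q\,u^{-\beta}du=p\int_0^\infty t^{q-1}D_E(t)^m\,dt.
\end{align*}
As $m>1$, both set functions are superadditive. By \eqref{Bliss}, both are bounded by $K^q$.

\emph{Step 2.} The term of \eqref{emb1} indexed by $Q$ equals $a_Q^q\Delta_Q$, where
$$a_Q=\nu(Q)/\sigma(Q),\qquad \Delta_Q=\sigma(Q)^m-\sum_j\sigma(Q_j)^m\ge0.$$
Let $\Omega$ be the union of the sets $Q$ with $a_Q>t$. It is the disjoint union of the maximal ones. If it is nonempty, then $\nu(\Omega)>t\sigma(\Omega)$, so $\sigma(\Omega)\le D_X(t)$. Telescoping inside each maximal set, we get
$$\sum_{a_Q>t}\Delta_Q\le\sigma(\Omega)^m\le D_X(t)^m.$$
Integration against $qt^{q-1}dt$ bounds the sum in \eqref{emb1} by $m\B_\infty(X)\le mK^q$.

\emph{Step 3.} Let $U$ be the union of the children of $Q$. Since $F_Q\ge F_U$, integration over $(\sigma(U),\sigma(Q))$ and over $(\sigma(Q),\infty)$, respectively, gives
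\begin{align*}
\B(Q)-\B(U)&\ge\nu(U)^q\sigma(Q)^{1-\beta}s_Q,\\
(\beta-1)\big(\B_\infty(Q)-\B_\infty(U)\big)&\ge\big(\nu(Q)^q-\nu(U)^q\big)\sigma(Q)^{1-\beta}.
\end{align*}
Therefore the superadditive function $\mathcal U=\lambda\B+(\beta-1)\B_\infty$ satisfies
$$ h(Q)\min\{1,\lambda s_Q\}\le\mathcal U(Q)-\mathcal U(U)\le \mathcal U(Q)-\sum_j\mathcal U(Q_j).$$
Summing over $Q$ and using superadditivity once more, we obtain \eqref{emb2}.
\end{proof}

We will use \eqref{emb1} together with an elementary observation. Suppose that $0<\gamma\le1/2$ and all $b_j\le1-\gamma$. Then $(b_j)$ is weakly majorized by $(1-\gamma,\gamma,0,\ldots)$, so by convexity
\begin{equation}\label{rho}
1-\sum_jb_j^m\ge\rho(\gamma):=1-(1-\gamma)^m-\gamma^m=m\gamma\big(1+O(\gamma^{\min\{1,m-1\}})\big).
\end{equation}
The function $\rho$ is concave and increasing on $[0,1/2]$.

From now on we assume that $\varphi\ge0$ and $\|\varphi\|_{L^p(w^{p/q})}=1$. We apply the above with the dual weight $\sigma=w^{-1/(\beta-1)}$ and $g=\varphi/\sigma$. Since $\sigma^{1-p}=w^{p/q}$, we have $\|g\|_{L^p(\sigma)}=1$ and $\nu(E)=\int_E\varphi$. In the examples, $f_0$ denotes the extremal function of \eqref{Bliss} normalized by $\|f_0\|_p=1$, and $F_0(u)=\int_0^uf_0$.

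\section{Weighted inequalities for nested families}

By monotone convergence, in the upper bounds we may assume that $\T$ is finite. Let $y_Q=|Q|^{-\beta}\nu(Q)^q$. Let $\cS$ consist of those $Q\in\T$ for which $y_Q>y_{Q'}$ whenever $Q\subsetneq Q'\in\T$. If $E_Q$ denotes $Q$ with its children in $\cS$ removed, then
$$ J:=\int(\M_\T\varphi)^qw=\sum_{Q\in\cS}y_Q\,w(E_Q).$$
Put $\tau_j=|Q_j|/|Q|$ and $\tau_0=|E_Q|/|Q|$; these numbers sum to $1$. We will use H\"older's inequality in the form
\begin{equation}\label{H}
\sum_ix_i^r\,t_i^{1-r}\ge\Big(\sum_ix_i\Big)^r\Big(\sum_it_i\Big)^{1-r},
\end{equation}
where terms with $x_i=0$ are read as $0$.

\begin{lemma}\label{mult}
Let $[w]_{A_r}\le c$, $v=w^{-1/(r-1)}$ and $W(E)=|E|^rv(E)^{1-r}$. For every $\xi\ge0$,
$$ (1-c\xi)J\le c\sum_{Q\in\cS}y_Q\Big(W(Q)-\sum_jW(Q_j)-\xi W(E_Q)\Big).$$
\end{lemma}

\begin{proof}
Let $\hat Q$ be the parent of $Q$ in $\cS$, with $y_{\hat Q}=0$ if $Q$ is maximal. Since $y_Q\ge y_{\hat Q}$ and $w(Q)\le cW(Q)$, summation by parts gives
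$$ J=\sum_Q(y_Q-y_{\hat Q})w(Q)\le c\sum_Q(y_Q-y_{\hat Q})W(Q)=c\sum_Qy_Q\Big(W(Q)-\sum_jW(Q_j)\Big).$$
On the other hand, $w(E)\ge W(E)$ by H\"older's inequality, so $J\ge\sum_Qy_QW(E_Q)$. Subtract $c\xi$ times the second inequality from the first.
\end{proof}

Take $r=\beta$ and $\xi=L^{1-\beta}$, where $L^{\beta-1}>c$. Then $y_QW(Q)=h(Q)$, and the lemma becomes
\begin{equation}\label{key}
J\le\frac{c}{1-cL^{1-\beta}}\sum_{Q\in\cS}h(Q)\Phi_Q,\qquad
\Phi_Q=1-\sum_j\tau_j^\beta b_j^{1-\beta}-\tau_0^\beta(Ls_Q)^{1-\beta}.
\end{equation}
By \eqref{H},
\begin{equation}\label{Phi}
\Phi_Q\le1-\big(1+(L-1)s_Q\big)^{1-\beta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{nested}]
\emph{Step 1. The estimate \eqref{best}.} Let $L=(\beta c)^{1/(\beta-1)}$, so that the factor in front of the sum in \eqref{key} is $c\beta'$. By \eqref{Phi}, $\Phi_Q\le\min\{1,(\beta-1)(L-1)s_Q\}$. Hence \eqref{emb2} yields
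$$ J\le c\beta'(\beta-1)LK^q=(\beta c)^{\beta'}K^q.$$

\emph{Step 2. The upper bound in {\rm(ii)}.} Let $\ell\ge\ell_0$. We claim that the function
$$ H(s)=(p-1)(\ell-1)\big(1-(1-s)^m\big)-1+\big(1+(\ell-1)s\big)^{1-\beta}$$
is nonnegative on $[0,1]$. We have $H(0)=0$, and $H(1)\ge0$ because $\ell\ge\ell_0$. Since $m(p-1)=\beta-1$, the derivative $H'(s)$ has the sign of
$$(m-1)\log(1-s)+\beta\log(1+(\ell-1)s).$$
This function is concave and vanishes at $0$. Thus $H'$ changes sign at most once, from plus to minus, and the claim follows.

By \eqref{ell},
$$1-c\ell^{1-\beta}=\frac{(\beta-1)(\ell-1)}{\beta\ell-\beta+1}>0,$$
so we may take $L=\ell$ in \eqref{key}. The claim, \eqref{Phi} and the bound $(1-s_Q)^m\ge\sum_jb_j^m$ give $\Phi_Q\le(p-1)(\ell-1)(1-\sum_jb_j^m)$. Now \eqref{emb1} yields
$$ J\le c(\beta\ell-\beta+1)K^q=\ell^\beta K^q.$$

\emph{Step 3. Lower bounds.} Let $c\ge1$ be arbitrary. On $X=(0,\infty)$, consider the family $\T$ of intervals $(0,t)$ with $t$ rational. Put $\sigma(x)=x^{1/\ell-1}$ and $w=\sigma^{1-\beta}$. Then
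$$ \langle\sigma\rangle_{(0,t)}=\ell\sigma(t),\qquad\langle w\rangle_{(0,t)}=\frac{\ell\,w(t)}{\beta\ell-\beta+1},$$
so $[w]_{A_\beta}=c$. Let $u=u(x)=\int_0^x\sigma=\ell x\sigma(x)$ and $\varphi=\sigma f_0(u)$. Then $\varphi$ has norm $1$ and
\begin{equation}\label{hardy}
\M_\T\varphi(x)^q\ge x^{-\beta}F_0(u(x))^q.
\end{equation}
Since $w\,dx=\sigma^{-\beta}du$, we obtain $J\ge\ell^\beta\int_0^\infty F_0^qu^{-\beta}du=\ell^\beta K^q$. This completes the proof of (ii). It also shows that \eqref{best} is sharp, because $\ell^\beta\sim(\beta c)^{\beta'}$ as $c\to\infty$.

Finally, near $0$ the right-hand side of \eqref{hardy} is comparable to $x^{q/\ell-\beta}$. If $\ell<q/\beta$, it tends to $0$ as $x\to0$, while the left-hand side is positive and nonincreasing. So \eqref{hardy} is strict near $0$, and (iii) follows.
\end{proof}

\begin{remark}
These lower bounds persist for trees on probability spaces. On $(0,1)$, take the intervals $(0,\delta^n)$ and $[\delta^{n+1},\delta^n)$, $n\ge0$, together with the successive halves of the latter. For $\delta$ close to $1$, the above weight still has characteristic $c$. Replace $f_0(u)$ by $a^{1/p}f_0(au)$, and let $a\to\infty$ and $\delta\to1$.
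\end{remark}

\begin{proof}[Proof of Theorem \ref{dyadic}]
Put $\delta=2^{-d}$.

\emph{Step 1. The upper bound.} Use \eqref{key} with $L=(\beta c)^{1/(\beta-1)}$. Given $Q$, let $Q_1$ be a child of largest $\sigma$-measure, and put $\tau=\tau_1\le\delta$ and $s=1-b_1$. If $Q$ has no children, put $\tau=0$ and $s=1$. Applying \eqref{H} to the remaining terms of $\Phi_Q$, and using $L\ge1$ and $b_1\le1$, we get
$$ \Phi_Q\le1-\tau^\beta-(1-\tau)^\beta(Ls)^{1-\beta}.$$
Define $a$ by $\beta a^{\beta-1}=\beta_d$. The function $(1-\tau^\beta)/(1-\tau)$ is increasing, so by Young's inequality
$$ 1-\tau^\beta\le\beta a^{\beta-1}(1-\tau)\le(1-\tau)^\beta(Ls)^{1-\beta}+(\beta-1)a^\beta Ls.$$
Thus $\Phi_Q\le\min\{1,\lambda s\}$ with $\lambda=(\beta-1)a^\beta L$. For large $c$ we have $\lambda\ge2$, and then \eqref{rho} and the concavity of $\rho$ give
$$ 1-\sum_jb_j^m\ge\rho(\min\{s,1/2\})\ge\rho(1/\lambda)\min\{1,\lambda s\}.$$
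By \eqref{emb1}, as $c\to\infty$,
$$ J\le\frac{c\beta'mK^q}{\rho(1/\lambda)}=(1+o(1))\,c\beta'\lambda K^q=(1+o(1))(\beta_dc)^{\beta'}K^q.$$

\emph{Step 2. The lower bound.} Let $b<1$ be close to $1$. For $n\in\mathbb Z$, put $P_n=[0,2^{-n})^d$ and $E_n=P_n\setminus P_{n+1}$. Let $\sigma$ be constant on each $E_n$, with $\sigma(E_n)=b^n-b^{n+1}$, and equal to $1$ elsewhere. The weight $w=\sigma^{1-\beta}$ is constant on every dyadic cube other than the $P_n$, and
$$w(E_n)=(1-\delta)^\beta(1-b)^{1-\beta}(\delta^\beta b^{1-\beta})^n.$$
Hence, as $b\to1$,
$$ [w]_{A_\beta}=\frac{(1-\delta)^\beta(1-b)^{1-\beta}}{1-\delta^\beta b^{1-\beta}}\sim\frac1{\beta_d}\Big(\frac{1-\delta}{1-b}\Big)^{\beta-1},$$
and the characteristic takes all large values. On $E_n$, let $\varphi/\sigma$ be the average of $f_0$ over $(b^{n+1},b^n)$, and let $\varphi=0$ elsewhere. Then $\varphi$ has norm at most $1$ and $\int_{P_n}\varphi=F_0(b^n)$. Therefore
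$$ J\ge\Big(\frac{1-\delta}{1-b}\Big)^\beta\sum_nF_0(b^n)^q\,b^{-n\beta}(b^n-b^{n+1})\ge\Big(\frac{1-\delta}{1-b}\Big)^\beta b^\beta K^q,$$
and the last expression is $(1+o(1))(\beta_d[w]_{A_\beta})^{\beta'}K^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ar}]
By continuity, it suffices to prove \eqref{Arbound} when $c>1$ and $[w]_{A_r}\le c$. Put $\ell=\ell_r(c)$ and apply Lemma \ref{mult} with $\xi=\ell^{-r}$. By \eqref{H}, the expression in parentheses is at most
$$ W(Q)\big(1-(1-\tau_0+\tau_0/\ell)^r\big)\le r(1-1/\ell)\,\langle v\rangle_Q^{1-r}|E_Q|.$$
By \eqref{ell}, $cr(1-1/\ell)/(1-c\ell^{-r})=\ell^{r-1}$, so
$$ J\le\ell^{r-1}\sum_Qy_Q\langle v\rangle_Q^{1-r}|E_Q|.$$
Let $t=\beta-r+1$ and $\psi=(\varphi^pw^{p/q})^{1/t}$. Then $\int\psi^t=1$ and $\varphi=\psi^{t/q}(\psi^t)^\theta v^{(r-1)/q}$. Since $t/q+\theta+(r-1)/q=1$, H\"older's inequality gives
$$y_Q=|Q|^{\theta q}\langle\varphi\rangle_Q^q\le\langle\psi\rangle_Q^t\langle v\rangle_Q^{r-1}.$$
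By Doob's inequality, $\sum_Q\langle\psi\rangle_Q^t|E_Q|\le(t')^t=\Psi(\beta-r)$. Together with $\ell^{r-1}=c(r-(r-1)/\ell)\le rc$, this proves \eqref{Arbound}.

To compare with \eqref{BO}, let $c\ge1$ and $z=1/\ell$. By \eqref{ell},
$$ \ell^{r-1}c^{-1-y}=\big(r-(r-1)z\big)^{1+y}z^{(r-1)y}.$$
As a function of $z\in(0,1]$, the right-hand side is largest at $z=ry/(1+ry)$, where it equals $\Psi(y)/\Psi(ry)$. Since $\Psi$ is strictly decreasing and $\beta-r=mry>ry$, we get $\ell^{r-1}\Psi(\beta-r)<c^{1+y}\Psi(y)$.
\end{proof}

\section{Proof of Theorem \ref{cubes}}

Let $\|x\|=\max_i|x_i|$ and $Q(z,t)=\{x:\|x-z\|\le t\}$. Distances and diameters refer to this norm. The letter $C$ denotes constants depending only on $p$, $q$ and $d$. Suppose that $[w]_{A_\beta}\le c$, where $c$ is large in terms of $p$, $q$ and $d$. Put
$$ \Lambda=c^{1/(\beta-1)},\qquad N=\lfloor\Lambda^{1/3}\rfloor\ge4,\qquad R=2^N,\qquad T=2^dd\log R.$$
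For $k\in\mathbb Z$, consider the set of points at which $\sigma$ is concentrated at the scale $R^k$:
$$ Z_k=\Big\{z\in\R^d:\ \sigma\big(Q(z,R^{k+2})\big)\le\big(1+\tfrac1N\big)\,\sigma\big(Q(z,R^{k-1})\big)\Big\}.$$
In the definition of $\M^\alpha$ it is enough to use closed cubes with rational vertices. Such a cube, with side in $(R^k,R^{k+1}]$, is called \emph{good} if it meets $Z_k$, and \emph{bad} otherwise. Accordingly, $\M^\alpha\varphi=\max\{\M_{\rm good}\varphi,\M_{\rm bad}\varphi\}$.

We first show that the bad cubes are negligible compared with $c^{\beta'}=c\Lambda$.

\begin{lemma}\label{bad}
We have $\int(\M_{\rm bad}\varphi)^qw\le CN^2c$.
\end{lemma}

\begin{proof}
For a dyadic cube $D$ of side $2^j$, consider the bad cubes which meet $D$ and have side in $(2^{j-1},2^j]$. If there are any, choose one of them, $P_D$, whose $\nu$-measure is at least half of the supremum. Then
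$$ \int(\M_{\rm bad}\varphi)^qw\le C\sum_D|D|^{-\beta}\nu(P_D)^qw(D).$$
Write $u_j(x)=\sigma(Q(x,2^j))$. Let $G(x)=\sup_{t>0}\nu(Q(x,t))/\sigma(Q(x,t))$ be the centered maximal function of $g$ with respect to $\sigma$. By Besicovitch's covering theorem, $\|G\|_{L^p(\sigma)}\le C$.

Let $x\in P_D$. Then $P_D\subset Q(x,2^j)\subset5\overline D$. The $A_\beta$ condition on $5\overline D$ gives $w(D)\le Cc|D|^\beta u_j(x)^{1-\beta}$. As in Hedberg's argument \cite{He}, we also use the two bounds $\nu(P_D)\le G(x)u_j(x)$ and $\nu(P_D)\le u_j(x)^{1/p'}$. Writing $\nu(P_D)^q=\int_{P_D}\nu(P_D)^{q-1}d\nu$, we obtain
$$ |D|^{-\beta}\nu(P_D)^qw(D)\le Cc\int_{P_D}\min\big\{G^{q-1}u_j^{m-1},\,u_j^{-1/p'}\big\}\,d\nu.$$
If $R^k<2^j\le R^{k+1}$, then $x\notin Z_k$, and hence
\begin{equation}\label{growth}
u_{j+2N}(x)>\big(1+\tfrac1N\big)u_{j-2N}(x).
\end{equation}
Let $I(x)$ be the set of all $j$ satisfying \eqref{growth}. For fixed $j$, the cubes $P_D\subset3\overline D$ have bounded overlap. Thus
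$$ \int(\M_{\rm bad}\varphi)^qw\le Cc\int\sum_{j\in I(x)}\min\big\{G^{q-1}u_j^{m-1},\,u_j^{-1/p'}\big\}\,d\nu(x).$$

An interval $[a,(1+1/N)a]$ contains $u_j(x)$ for at most $4N$ indices $j\in I(x)$. Indeed, among $4N+1$ such indices the middle one would violate \eqref{growth}. So each interval $[a,2a]$ accounts for at most $4N^2$ indices. The function $u\mapsto\min\{G^{q-1}u^{m-1},u^{-1/p'}\}$ equals $G^{p-1}$ at $u=G^{-p}$. Because $m>1$, it decays like a power on both sides of this point. Hence the inner sum is at most $CN^2G^{p-1}$. It remains to note that $\int G^{p-1}g\,d\sigma\le C$ by H\"older's inequality.
\end{proof}

The next lemma is the source of the factor $\beta^{\beta'}$.

\begin{lemma}\label{local}
For $z\in\R^d$ and $k\in\mathbb Z$, let $B=Q(z,2R^{k+1})$, $A=B\setminus Q(z,7R^k)$ and $\Sigma=\sigma(Q(z,R^{k-1}))$. Then
\begin{align}
I:=\int_B\max\{R^k,\|x-z\|\}^{-d\beta}w(x)\,dx&\le\Big(1+\frac CN\Big)\beta c\,T\,\Sigma^{1-\beta},\label{loc1}\\
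\sigma(A)&\ge\Big(1-\frac CN\Big)(\beta c)^{1-\beta'}\,T\,\Sigma.\label{loc2}
\end{align}
\end{lemma}

\begin{proof}
Let $t\ge R^k$. The cube $Q(z,t)$ is the union of $2^d$ cubes of side $t$ with vertex $z$. Each of them lies, together with $Q(z,R^{k-1})$, in a cube of side $(1+1/R)t$. The $A_\beta$ condition for these larger cubes gives
$$ w(Q(z,t))\le2^d(1+1/R)^{d\beta}\,c\,t^{d\beta}\,\Sigma^{1-\beta}.$$
Consequently,
\begin{align*}
I&=(2R^{k+1})^{-d\beta}w(B)+d\beta\int_{R^k}^{2R^{k+1}}t^{-d\beta-1}w(Q(z,t))\,dt\\
&\le2^d(1+1/R)^{d\beta}c\,\Sigma^{1-\beta}\big(1+d\beta\log(2R)\big),
\end{align*}
which implies \eqref{loc1}. Next, $w^{1/\beta}\sigma^{1/\beta'}=1$, so by H\"older's inequality
$$ \Big(1-\frac CN\Big)T\le2^dd\log\frac{2R}7=\int_A\|x-z\|^{-d}dx\le I^{1/\beta}\sigma(A)^{1/\beta'}.$$
Inserting \eqref{loc1}, we get \eqref{loc2}.
\end{proof}

\begin{lemma}\label{good}
We have $\int(\M_{\rm good}\varphi)^qw\le(1+Cc^{-\kappa})(\beta c)^{\beta'}K^q$.
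\end{lemma}

\begin{proof}
\emph{Step 1. Separation.} No two points $z,z'\in Z_k$ satisfy
$$2R^{k-1}<\|z-z'\|\le R^{k+2}/2.$$
Otherwise the cubes $Q(z,R^{k-1})$ and $Q(z',R^{k-1})$ would be disjoint. If, say, the first has the smaller $\sigma$-measure, then $\sigma(Q(z,R^{k+2}))\ge2\sigma(Q(z,R^{k-1}))$, a contradiction.

Let $Y_k$ be a maximal subset of $Z_k$ with mutual distances greater than $2R^{k-1}$. These distances then exceed $R^{k+2}/2$. For $z\in Y_k$ we call $B=Q(z,2R^{k+1})$ a \emph{principal cube of level $k$}, and put $\Sigma_B=\sigma(Q(z,R^{k-1}))$.

A good cube $P$ of side $a\in(R^k,R^{k+1}]$ is within distance $2R^{k-1}$ of some $z\in Y_k$. So $P$ lies in the corresponding principal cube, and $\max\{R^k,\|x-z\|\}\le(1+2/R)a$ for $x\in P$. Bounding the supremum by a sum over principal cubes and using \eqref{loc1}, we get
\begin{equation}\label{sum}
\int(\M_{\rm good}\varphi)^qw\le\Big(1+\frac CN\Big)\beta c\,T\sum_B\nu(B)^q\Sigma_B^{1-\beta}.
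\end{equation}
It suffices to estimate this sum over an arbitrary finite family $\mathcal F$ of principal cubes.

\emph{Step 2. A nested family.} Let $V_k$ be the union of the cubes of $\mathcal F$ of level at most $k$. For $B\in\mathcal F$ of level $k$ and center $z$, let $\tilde B$ be the connected component of $V_k$ containing $B$. The sets $V_k$ increase, so the sets $\tilde B$ form a nested family $\cS$.

We show by induction on $k$ that $\tilde B\subset Q(z,3R^{k+1})$ and that $\tilde B$ contains no other cube of $\mathcal F$ of level $k$. Each component of $V_{k-1}$ equals $\tilde B'$, where $B'$ is a cube of the highest level in it. So it has diameter at most $6R^k$. Since $R\ge16$, distinct principal cubes of level $k$ are at distance greater than $R^{k+2}/2-4R^{k+1}>6R^k$. Thus $\tilde B$ is the union of $B$ and the components of $V_{k-1}$ which meet $B$, and the assertion follows.

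In particular, the diameter of $\tilde B$ lies between $4R^{k+1}$ and $6R^{k+1}$. Hence the map $B\mapsto\tilde B$ is injective, and the children of $\tilde B$ have diameter at most $6R^k$. Since $z\in Z_k$, we also have $\Sigma_B\le\sigma(\tilde B)\le(1+1/N)\Sigma_B$. Therefore
\begin{equation}\label{compare}
\nu(B)^q\Sigma_B^{1-\beta}\le(1+C/N)\,h(\tilde B).
\end{equation}

\emph{Step 3. Packing.} By \eqref{loc2}, the set $A=B\setminus Q(z,7R^k)$ satisfies $\sigma(A)\ge\gamma\sigma(\tilde B)$ with
$$ \gamma=(1-C/N)(\beta c)^{1-\beta'}T.$$
This number is comparable to $\Lambda^{-2/3}$, so we may assume that $0<\gamma\le1/2$. A child of $\tilde B$ which meets $Q(z,R^{k-1})$ lies in $Q(z,7R^k)$, and hence misses $A$. Any other child has measure at most $\Sigma_B/N\le\sigma(\tilde B)/2$. In both cases the child has measure at most $(1-\gamma)\sigma(\tilde B)$. By \eqref{emb1} and \eqref{rho},
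$$ \sum_{B\in\mathcal F}h(\tilde B)\le\frac{mK^q}{\rho(\gamma)}\le\big(1+C\gamma^{\min\{1,m-1\}}\big)\frac{K^q}{\gamma}.$$
Insert this and \eqref{compare} into \eqref{sum}. The factor $T$ cancels. Since $1/N+\gamma^{\min\{1,m-1\}}\le Cc^{-\kappa}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubes}]
\emph{Step 1. The estimate.} We have $N^2c\le c^{\beta'}\Lambda^{-1/3}\le c^{\beta'-\kappa}$. Thus Lemmas \ref{bad} and \ref{good} give
$$\|\M^\alpha\|_w\le K(\beta c)^{\beta'/q}(1+Cc^{-\kappa})$$
whenever $c\ge[w]_{A_\beta}$ and $c\ge c_*(p,q,d)$. Taking $c=\max\{[w]_{A_\beta},c_*\}$ and enlarging $C$, we obtain \eqref{main}. We also obtain the upper bound in \eqref{limit}.

\emph{Step 2. The extremal weights.} For $0<\e<1$, let $\sigma(x)=\|x\|^{d(\e-1)}$ and $w=\sigma^{1-\beta}$. We claim that, as $\e\to0$,
\begin{equation}\label{char}
\beta[w]_{A_\beta}\le(1+o(1))(2^d/\e)^{\beta-1}.
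\end{equation}
By homogeneity it is enough to consider cubes $Q$ of side $1$. Fix $\delta>0$. If $Q$ is at distance at least $\delta$ from the origin, then $\langle w\rangle_Q\langle\sigma\rangle_Q^{\beta-1}\le(1+1/\delta)^{d(\beta-1)}$, uniformly in $\e$.

Otherwise $Q$ lies in a cube $Q'$ of side $a=1+\delta$ containing the origin. For every $t>0$ we have $|Q'\cap Q(0,t)|\ge\min\{t,a\}^d=|[0,a]^d\cap Q(0,t)|$. As $w$ increases with $\|x\|$, it follows that
$$ w(Q)\le w([0,a]^d)\le\frac{a^{d\beta}}{1+(\beta-1)(1-\e)}.$$
Also $\sigma(Q)\le\sigma(Q(0,a))=2^da^{d\e}/\e$. Letting $\e\to0$ and then $\delta\to0$, we get \eqref{char}.

\emph{Step 3. The extremal functions.} Put $u(x)=\sigma(Q(0,\|x\|))=2^d\|x\|^{d\e}/\e$. The function $u$ maps the measure $\sigma$ to Lebesgue measure on $(0,\infty)$, so $\varphi=\sigma f_0(u)$ has norm $1$. For $x\ne0$ there is a cube of side $(1+\e)\|x\|$ containing both $x$ and $Q(0,\e\|x\|)$. By the concavity of $F_0$, the integral of $\varphi$ over this cube is at least $F_0(\e^{d\e}u(x))\ge\e^{d\e}F_0(u(x))$. Since $w=\sigma^{-\beta}\cdot\sigma$ and $\|x\|^d\sigma(x)=\e u(x)/2^d$, we obtain
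$$ \int(\M^\alpha\varphi)^qw\ge\frac{\e^{d\e q}}{(1+\e)^{d\beta}}\Big(\frac{2^d}\e\Big)^\beta\int_0^\infty F_0^qu^{-\beta}du=(1+o(1))\Big(\frac{2^d}\e\Big)^\beta K^q.$$
Fix $\eta\in(0,1)$. For large $c$, define $\e$ by $(2^d/\e)^{\beta-1}=\eta\beta c$. Then $[w]_{A_\beta}\le c$ by \eqref{char}, while $\|\M^\alpha\|_w^q\ge(1+o(1))(\eta\beta c)^{\beta'}K^q$. Letting $\eta\to1$ completes the proof of \eqref{limit}.
\end{proof}

\section{Remarks on the role of the dimension}

We conclude by showing that two restrictions in Theorem \ref{cubes} are necessary.

First, the error term in \eqref{main} cannot be dropped, nor can $C$ be chosen independently of $d$. Take $w=1$ and $\varphi=\chi_{[0,1]^d}$. Unit cubes give
$$\M^\alpha\varphi(x)\ge\prod_i\big(1-\operatorname{dist}(x_i,[0,1])\big)_+ .$$
Hence $\|\M^\alpha\|_w^q\ge(1+2/(q+1))^d$, which is unbounded in $d$ for fixed $p$ and $q$.

Second, no dimension-free leading constant exists for $\alpha=0$. More precisely, there is $a_p>0$ such that for all $d$,
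\begin{equation}\label{zero}
\liminf_{c\to\infty}c^{-1/(p-1)}\sup_{[w]_{A_p}\le c}\|\M^0\|_{L^p(w)\to L^p(w)}\ge a_p\sqrt d.
\end{equation}
To see this, let $t(x)=x_1+\dots+x_d$, $\sigma=|t|^{\e-1}$ and $w=\sigma^{1-p}$, where $0<\e<1/2$. On any cube, $t$ is distributed as a multiple of $\mu+S$. Here $\mu\in\R$, and $S$ is a sum of $d$ independent uniform variables, normalized to have mean $0$ and variance $1$. The density of $S$ is even and log-concave. So, for an absolute constant $A$, it is at most $Ae^{-|s|/A}$ everywhere and at least $1/A$ on $[-1/A,1/A]$. It follows that
\begin{align*}
\mathbb E|\mu+S|^{(p-1)(1-\e)}&\le A_1(1+|\mu|)^{(p-1)(1-\e)},\\
\mathbb E|\mu+S|^{\e-1}&\le A_1\e^{-1}(1+|\mu|)^{\e-1},
\end{align*}
with $A_1$ depending only on $p$. Thus $[w]_{A_p}\le A_1^p\e^{1-p}$ in every dimension.

Now let $\varphi=\sigma\chi_{\{|t|<1\}}$ and suppose that $0<t(x)<1$. On the cube $x-[0,2t(x)/d]^d$ we have $|t|\le t(x)$, and $t$ is distributed as $t(x)S/\sqrt{3d}$. Hence
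$$ \M^0\varphi(x)\ge a\,\e^{-1}d^{(1-\e)/2}\sigma(x)$$
with an absolute constant $a>0$. The cubes used here have side at most $2$. We may therefore restrict $\varphi$ to a cylinder with axis $(1,\ldots,1)$ and let its radius tend to infinity. This shows that the norm of $\M^0$ on $L^p(w)$ is at least $2^{-1/p}a\,\e^{-1}d^{(1-\e)/2}$, and \eqref{zero} follows on letting $\e\to0$.

\end{document}
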